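\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Ca}[Th]{Corollary}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Problem}[Th]{Problem}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\overline{\Delta}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}

\title[A short proof of the limiting trace theorem]
{A short proof of the limiting trace theorem for Besov spaces on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,d,\mu)$ be a metric measure space with a uniformly locally doubling
measure, let $1\le p<\infty$ and $0<\theta<p$, and let $E\subset X$ be
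Ahlfors--David codimension-$\theta$ regular. Chikalov proved that the trace-space
of $B^{\theta/p}_{p,1}(X)$ to $E$ is $L_p(E,\cH_\theta\lfloor_E)$ whenever $X$
supports a local weak $(1,p)$-Poincar\'e inequality. We give a short proof that
needs neither this inequality nor a Whitney decomposition. One application of
Fubini's theorem supplies both the trace estimate and the extension estimate, and
Lipschitz data are extended by multiplying them by a cutoff. The necessity of
upper regularity and the trace theorem on $K$-regular trees follow in the same
way, also without a Poincar\'e inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Taking the trace of a Besov function on a set of codimension $\theta$ costs
$\theta/p$ derivatives. This note concerns the limiting case, in which the function
has exactly that many derivatives and its trace is merely $p$-integrable. Our aim
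is to prove the main results of Chikalov \cite{Ch1} by elementary means.

Throughout, $(X,d)$ is a complete separable metric space and $\mu$ is a Borel
regular measure that is positive and finite on every open ball $B_r(x)$. We always
assume that $\mu$ is \emph{uniformly locally doubling}: for each $R>0$, the ratio
$\mu(B_{2r}(x))/\mu(B_r(x))$ is bounded over $x\in X$ and $0<r\le R$. We fix a
nonempty closed set $E\subset X$ and a locally finite Borel regular measure $\nu$
with $\supp\nu\subset E$. A function $f\in L_1^{\rm loc}(X)$ has \emph{trace}
$\Tr f=\phi$ if $\phi:E\to\mathbb R$ is $\nu$-measurable and
\begin{equation}\label{eq.trace}
 \lim_{r\to0}\fint_{B_r(x)}|f-\phi(x)|\,d\mu=0
 \qquad\text{for $\nu$-a.e. }x\in E.
\end{equation}
The trace is unique up to $\nu$-null sets and depends linearly on $f$. The trace
of a continuous function is its restriction to $E$.

\begin{Problem}
Describe the trace-space $B^{\theta/p}_{p,1}(X)\big|_E$, that is, the set of traces
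of functions in $B^{\theta/p}_{p,1}(X)$, normed by
$\inf\{\|f\|_{B^{\theta/p}_{p,1}(X)}:\Tr f=\phi\}$. Find a bounded right inverse
of $\Tr$.
\end{Problem}

We call $\nu$ \emph{upper}, respectively \emph{lower},
\emph{codimension-$\theta$ regular} if, for some $C>0$ and all $x\in E$ and
$0<r\le1$,
\[
 \nu(B_r(x))\le C\,\frac{\mu(B_r(x))}{r^\theta},
 \qquad\text{respectively}\qquad
 \frac{\mu(B_r(x))}{r^\theta}\le C\,\nu(B_r(x)).
\]
The set $E$ is \emph{Ahlfors--David codimension-$\theta$ regular} if both
inequalities hold for $\nu=\cH_\theta\lfloor_E$. Here $\cH_\theta$ is the
Hausdorff-type measure obtained by assigning the cost $r^{-\theta}\mu(B_r(x))$ to
the ball $B_r(x)$. We use no property of $\cH_\theta\lfloor_E$ beyond these two
inequalities and its being a Borel measure.

\medskip
\noindent\textbf{Previously known results.}
\begin{enumerate}
\item The model result is Gagliardo's theorem \cite{Ga} that the boundary traces of
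$W^1_1$ fill $L_1$. Mironescu \cite{Mi} gave a short proof, in which the datum is
written as a series of smooth functions and each term is extended into a thin
layer. Metric versions are due to Mal\'y, Shanmugalingam and Snipes \cite{MSS} and
to Mal\'y \cite{Ma}.
\item Burenkov and Gol'dman \cite{BG,Go} showed that
$B^{(n-m)/p}_{p,1}(\mathbb R^n)$ has trace-space $L_p(\mathbb R^m)$. For
hyperplanes, Johnsen \cite{Jo} simplified the proof of surjectivity by functional
analysis.
\item Gulisashvili \cite{Gu} treated more general subsets of $\mathbb R^n$. For
compact $d$-sets, with the trace defined by completion from smooth functions, the
identification with $L_p$ is due to Triebel \cite[Section~18]{Tri}. See \cite{CH}
for $h$-sets and further references.
\item Chikalov \cite{Ch1} solved the problem on metric measure spaces with a local
weak $(1,p)$-Poincar\'e inequality. His extension operator is built from a Whitney
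decomposition, following \cite{Ma}. Under the same hypotheses, he showed in
\cite{Ch2} that no bounded right inverse is linear if $\cH_\theta\lfloor_E$ has a
nontrivial nonatomic part.
\end{enumerate}

\subsection{Main results}
Fix $p\in[1,\infty)$ and $\theta\in(0,p)$, and put $s=\theta/p\in(0,1)$. Write
\[
 A_tf(x)=\fint_{B_t(x)}f\,d\mu,\qquad
 \osc_tf(x)=\fint_{B_t(x)}|f-A_tf(x)|\,d\mu .
\]
The Besov space $\cB=B^{\theta/p}_{p,1}(X)$ consists of the functions
$f\in L_p(X)$ for which
\[
 \|f\|_{\cB}=\|f\|_{L_p(X)}+\int_0^1t^{-s}\|\osc_tf\|_{L_p(X)}\frac{dt}{t}<\infty.
\]

\begin{Th}[Direct trace theorem]\label{Th.direct}
If $\nu$ is upper codimension-$\theta$ regular, then each $f\in\cB$ has a trace,
and $\Tr:\cB\to L_p(E,\nu)$ is bounded. In addition,
\begin{equation}\label{eq.lebesgue}
 \lim_{r\to0}\fint_{B_r(x)}|f-\Tr f(x)|^p\,d\mu=0
 \qquad\text{for $\nu$-a.e. }x\in E.
\end{equation}
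\end{Th}

\begin{Th}[Necessity of upper regularity]\label{Th.necessity}
If $\Tr:\cB\to L_p(E,\nu)$ is well defined and bounded, then $\nu$ is upper
codimension-$\theta$ regular.
\end{Th}

\begin{Th}[Extension theorem]\label{Th.extension}
If $\nu$ is upper and lower codimension-$\theta$ regular, then there are a constant
$C$ and a map $\Ext:L_p(E,\nu)\to\cB$, in general nonlinear, such that
\[
 \Tr\Ext\phi=\phi,\qquad \|\Ext\phi\|_{\cB}\le C\|\phi\|_{L_p(E,\nu)}
 \qquad\text{for all }\phi\in L_p(E,\nu).
\]
\end{Th}

Theorems~\ref{Th.direct} and~\ref{Th.extension}, applied to
$\nu=\cH_\theta\lfloor_E$, give the solution of the problem.

\begin{Ca}\label{Ca.main}
If $E$ is Ahlfors--David codimension-$\theta$ regular, then
\[
 B^{\theta/p}_{p,1}(X)\big|_E=L_p(E,\cH_\theta\lfloor_E),
\]
and the two norms are equivalent.
\end{Ca}

The application to trees takes the following form. The terminology is recalled in
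Section~\ref{S.trees}.

\begin{Th}\label{Th.trees}
Let $X$ be a weighted $K$-regular tree of finite diameter and finite doubling
measure, and let $\nu$ be the uniform probability measure on $\partial X$. The
following are equivalent:
\begin{enumerate}
\item $X$ is upper $\theta$-regular;
\item $\Tr:\cB\to L_p(\partial X,\nu)$ is well defined and bounded;
\item each $f\in\cB$ has a finite metric trace $\nu$-a.e.;
\item each $f\in\cB$ has a finite subtree trace $\nu$-a.e.
\end{enumerate}
In that case both traces equal $\Tr f$ $\nu$-a.e. If $X$ is also lower
$\theta$-regular, then $\Tr$ has a bounded right inverse, in general nonlinear.
\end{Th}

These statements contain Theorems 1.2--1.4, Corollary 1.5 and Theorem 1.6 of
\cite{Ch1}. There the Poincar\'e inequality is assumed for everything except the
direct theorems. Here it is not assumed at all.

The proof is shorter for two reasons. First, we approximate the datum by functions
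$F$ that are already Lipschitz on all of $X$. The extension of $F|_E$ is then just
$F$ times a cutoff, and its norm is controlled by the Fubini formula that also
controls the trace. This replaces the Whitney decomposition, the partition of unity
and the gradient estimates of \cite{Ch1}. Second, in the direct theorem we show
that the $L_p$-oscillations over dyadic balls are summable in $L_p(E,\nu)$. This
gives existence, boundedness and \eqref{eq.lebesgue} together, without an
equivalence theorem for Besov norms or a differentiation theorem for $\cH_\theta$.
Apart from basic measure theory, we quote only the Lebesgue differentiation theorem
for $\mu$.

Several ingredients are borrowed. Extension into thin layers followed by summation
is the scheme of \cite{Ga,Mi,Ma,Ch1}, and the use of a plain cutoff is modelled on
the half-space argument in \cite{Mi}. The summation is the usual last step in the
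proof of the open mapping theorem. Parts (i) and (ii) of Lemma~\ref{Lm.average} and
the test function for Theorem~\ref{Th.necessity} are essentially as in \cite{Ch1}.
Telescoping ball averages is standard (see \cite[Lemma~2.3]{GKZ}), and so is
estimating Lipschitz cutoffs separately at small and large scales (see, e.g.,
\cite[Section~5.2]{ADGK}).

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{S.prelim} contains the averaging lemma and the cutoff lemma.
\item Section~\ref{S.direct} proves Theorems~\ref{Th.direct} and~\ref{Th.necessity}.
\item Section~\ref{S.inverse} proves Theorem~\ref{Th.extension}.
\item Section~\ref{S.trees} deduces Theorem~\ref{Th.trees}.
\end{itemize}

\section{Preliminaries}\label{S.prelim}

We abbreviate the norms of $L_p(X,\mu)$ and $L_p(E,\nu)$ by $\|\cdot\|_p$ and
$\|\cdot\|_{p,\nu}$. Constants implicit in $\lesssim$ and $\approx$ depend only on
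$p$, $\theta$ and the constants in the hypotheses. For nonempty $S\subset X$, put
$B_r(S)=\{x:\dist(x,S)<r\}$.

\subsection{Metric measure spaces and regular sets}
The doubling condition gives
\begin{equation}\label{eq.doubling}
 \mu(B_r(x))\approx\mu(B_t(y))
 \qquad\text{if }0<t\le1,\quad t/8\le r\le8t,\quad d(x,y)\le8t.
\end{equation}
It also makes bounded sets totally bounded, so closed bounded sets are compact.
Hence $\nu$ is a Radon measure, finite on bounded sets, and compactly supported
Lipschitz functions on $X$ are dense in $L_p(E,\nu)$. The Lebesgue differentiation
theorem \cite[Section~3.4]{HKST} states that, for $f\in L_1^{\rm loc}(X)$, we have
$A_tf\to f$ $\mu$-a.e.\ as $t\to0$.

\begin{Lm}\label{Lm.average}
Let $h:X\to[0,\infty]$ be a Borel function.
\begin{enumerate}
\item[(i)] For $0<t\le1$, we have $\int A_th\,d\mu\lesssim\int h\,d\mu$.
\item[(ii)] If $\nu$ is upper codimension-$\theta$ regular and $0<t\le\frac12$, then
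$\int A_th\,d\nu\lesssim t^{-\theta}\int h\,d\mu$.
\item[(iii)] If $\nu$ is lower codimension-$\theta$ regular and $0<t\le\frac14$, then
$t^{-\theta}\int_{B_{3t}(E)}h\,d\mu\lesssim\int A_{4t}h\,d\nu$.
\end{enumerate}
\end{Lm}

\begin{proof}
For $\sigma\in\{\mu,\nu\}$ and $0<t\le1$, Fubini's theorem and \eqref{eq.doubling}
give
\begin{equation}\label{eq.fubini}
 \int A_th\,d\sigma
 =\int h(y)\int_{B_t(y)}\frac{d\sigma(x)}{\mu(B_t(x))}\,d\mu(y)
 \approx\int h(y)\,\frac{\sigma(B_t(y))}{\mu(B_t(y))}\,d\mu(y).
\end{equation}
The case $\sigma=\mu$ is (i). For (ii), either $\nu(B_t(y))=0$, or there is
$\xi\in E\cap B_t(y)$ and
\[
 \nu(B_t(y))\le\nu(B_{2t}(\xi))\lesssim t^{-\theta}\mu(B_t(y)).
\]
For (iii), if $y\in B_{3t}(E)$, there is $\xi\in E\cap B_{3t}(y)$ and
\[
 \nu(B_{4t}(y))\ge\nu(B_t(\xi))\gtrsim t^{-\theta}\mu(B_{4t}(y)).
\]
Now use \eqref{eq.fubini} at the scales $t$ and $4t$, respectively.
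\end{proof}

\subsection{Besov spaces}
For every constant $c$, the triangle inequality gives
\begin{equation}\label{eq.constant}
 \osc_rf(x)\le2\fint_{B_r(x)}|f-c|\,d\mu .
\end{equation}
So if $B_r(x)\subset B_t(y)$ and $t/2\le r\le t\le1$, then by \eqref{eq.doubling}
\begin{equation}\label{eq.nested}
 |A_rf(x)-A_tf(y)|+\osc_rf(x)
 \le3\fint_{B_r(x)}|f-A_tf(y)|\,d\mu\lesssim\osc_tf(y).
\end{equation}

The space $\cB$ is complete. Indeed, if $\sum_j\|u_j\|_{\cB}<\infty$, then
$\sum_ju_j$ converges in $L_p(X)$, hence in $L_1$ of every ball. Therefore
$\osc_t(\sum_{j>N}u_j)\le\sum_{j>N}\osc_tu_j$ pointwise, and
$\|\sum_{j>N}u_j\|_{\cB}\le\sum_{j>N}\|u_j\|_{\cB}\to0$.

For nonempty $S\subset X$ and $0<t\le1$, define
\[
 \eta_{S,t}(x)=\min\bigl\{1,\,(2-\dist(x,S)/t)_+\bigr\}.
\]
This function is $1/t$-Lipschitz, equals $1$ on $B_t(S)$, and vanishes outside
$B_{2t}(S)$.

\begin{Lm}\label{Lm.cutoff}
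Let $F:X\to\mathbb R$ be $L$-Lipschitz, and put $h=(|F|+tL)\chi_{B_{3t}(S)}$. Then
\[
 \|F\eta_{S,t}\|_{\cB}\lesssim t^{-s}\|h\|_p .
\]
In particular, $\|\eta_{S,t}\|_{\cB}^p\lesssim t^{-\theta}\mu(B_{3t}(S))$.
\end{Lm}

\begin{proof}
Write $\eta=\eta_{S,t}$ and $u=F\eta$, so that $|u|\le h$. We claim that
\[
 |u(y)-u(x)|\le h(x)\,d(x,y)/t\qquad\text{whenever }d(x,y)<t.
\]
If $x\notin B_{3t}(S)$, then $u(x)=u(y)=0$. Otherwise the claim follows from
\[
 |u(y)-u(x)|\le|F(x)|\,|\eta(y)-\eta(x)|+\eta(y)\,|F(y)-F(x)|.
\]
For $r\le t$, the claim and \eqref{eq.constant} with $c=u(x)$ give
$\osc_ru\le2(r/t)h$. For $t<r\le1$, \eqref{eq.constant} with $c=0$ and Jensen's
inequality give $(\osc_ru)^p\le2^pA_r(h^p)$, so $\|\osc_ru\|_p\lesssim\|h\|_p$ by
Lemma~\ref{Lm.average}(i). Since $0<s<1$,
\[
 \|u\|_{\cB}\lesssim
 \|h\|_p\Bigl(1+\int_0^1r^{-s}\min\{r/t,1\}\,\frac{dr}{r}\Bigr)
 \lesssim t^{-s}\|h\|_p .
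\]
The last assertion is the case $F\equiv1$, $L=0$.
\end{proof}

\section{The direct trace theorem}\label{S.direct}

\begin{proof}[Proof of Theorem~\ref{Th.direct}]
Let $f\in\cB$. For $j\ge1$ put $f_j=A_{2^{-j}}f$ and $\omega_j=\osc_{2^{-j}}f$. For
$k\ge2$ put
\[
 g_k=\sum_{j\ge k-1}\omega_j,\qquad
 D_k(x)=\Bigl(\fint_{B_{2^{-k}}(x)}|f-f_k(x)|^p\,d\mu\Bigr)^{1/p}.
\]

\emph{Step 1: the oscillations $D_k$ are summable.}
By \eqref{eq.nested}, $\omega_j\lesssim\osc_tf$ for $2^{-j}\le t\le2^{1-j}$.
Changing the order of summation, we get
\begin{equation}\label{eq.g}
 \sum_{k\ge2}2^{ks}\|g_k\|_p\lesssim\sum_{j\ge1}2^{js}\|\omega_j\|_p
 \lesssim\|f\|_{\cB}.
\end{equation}
For $\mu$-a.e.\ $y$ we have $f_j(y)\to f(y)$. If $y\in B_{2^{-k}}(x)$ is such a
point, then $B_{2^{-k}}(x)\subset B_{2^{1-k}}(y)$, and \eqref{eq.nested} gives
\[
 |f(y)-f_k(x)|\le|f_k(x)-f_{k-1}(y)|+\sum_{j\ge k-1}|f_{j+1}(y)-f_j(y)|
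 \lesssim g_k(y).
\]
Thus $D_k^p\lesssim A_{2^{-k}}(g_k^p)$, and Lemma~\ref{Lm.average}(ii) yields
$\|D_k\|_{p,\nu}\lesssim2^{ks}\|g_k\|_p$. By \eqref{eq.g}, the function
$D=\sum_{k\ge2}D_k$ satisfies $\|D\|_{p,\nu}\lesssim\|f\|_{\cB}$. In particular,
$D<\infty$ $\nu$-a.e.

\emph{Step 2: the trace exists wherever $D$ is finite.}
Let $x\in E$ and $D(x)<\infty$. By \eqref{eq.nested} and Jensen's inequality,
$|f_{k+1}(x)-f_k(x)|\lesssim\omega_k(x)\le D_k(x)$. So $f_k(x)$ has a finite limit
$\phi(x)$, and $|\phi(x)|\lesssim|f_2(x)|+D(x)$. For $2^{-k-1}<r\le2^{-k}$,
\[
 \Bigl(\fint_{B_r(x)}|f-\phi(x)|^p\,d\mu\Bigr)^{1/p}
 \lesssim D_k(x)+|f_k(x)-\phi(x)|,
\]
and the right-hand side tends to $0$ as $k\to\infty$. Hence $\Tr f=\phi$, and
\eqref{eq.lebesgue} holds. Finally, $|f_2|^p\le A_{1/4}(|f|^p)$, so
Lemma~\ref{Lm.average}(ii) gives
\[
 \|\phi\|_{p,\nu}\lesssim\|f\|_p+\|D\|_{p,\nu}\lesssim\|f\|_{\cB}.\qedhere
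\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th.necessity}]
Let $x\in E$ and $0<r\le1$. The function $u=\eta_{\{x\},r}$ is continuous and equals
$1$ on $B_r(x)$. By Lemma~\ref{Lm.cutoff},
\[
 \nu(B_r(x))\le\|\Tr u\|_{p,\nu}^p\lesssim\|u\|_{\cB}^p
 \lesssim r^{-\theta}\mu(B_{3r}(x))\lesssim r^{-\theta}\mu(B_r(x)).\qedhere
\]
\end{proof}

\section{The inverse trace theorem}\label{S.inverse}

In this section $\nu$ is upper and lower codimension-$\theta$ regular. We first
treat Lipschitz data.

\begin{Lm}\label{Lm.lipschitz}
For every compactly supported Lipschitz function $F$ on $X$, there is $u\in\cB$ with
$\Tr u=F|_E$ and $\|u\|_{\cB}\lesssim\|F\|_{p,\nu}$. The implicit constant does not
depend on $F$.
\end{Lm}

\begin{proof}
If $\|F\|_{p,\nu}=0$, take $u=0$. Otherwise $S=E\cap\supp F$ is nonempty and compact.
Let $L$ be the Lipschitz constant of $F$, and choose $t\in(0,\frac14]$ so small that
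\[
 5tL\,\nu(B_2(S))^{1/p}\le\|F\|_{p,\nu}.
\]
Put $u=F\eta_{S,t}$. This function is continuous. It equals $F$ on $E$, because
$\eta_{S,t}=1$ on $S$ and $F=0$ on $E\setminus S$. Hence $\Tr u=F|_E$.

The function $h=(|F|+tL)\chi_{B_{3t}(S)}$ vanishes outside $B_{3t}(E)$. So
Lemmas~\ref{Lm.cutoff} and~\ref{Lm.average}(iii) give
\[
 \|u\|_{\cB}^p\lesssim t^{-\theta}\int h^p\,d\mu\lesssim\int A_{4t}(h^p)\,d\nu .
\]
On $B_{4t}(x)$ we have $h\le|F(x)|+5tL$, and $h$ vanishes on this ball unless
$x\in B_{7t}(S)\subset B_2(S)$. Therefore
\[
 \|u\|_{\cB}\lesssim\bigl\||F|+5tL\chi_{B_2(S)}\bigr\|_{p,\nu}
 \le2\|F\|_{p,\nu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th.extension}]
Set $\Ext0=0$. For $\phi\ne0$, put $F_0=0$ and choose compactly supported Lipschitz
functions $F_1,F_2,\dots$ on $X$ with
$\|\phi-F_j\|_{p,\nu}\le2^{-j}\|\phi\|_{p,\nu}$. Lemma~\ref{Lm.lipschitz} provides
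$u_j\in\cB$ such that
\[
 \Tr u_j=(F_j-F_{j-1})|_E,\qquad \|u_j\|_{\cB}\lesssim2^{-j}\|\phi\|_{p,\nu}.
\]
The series $\Ext\phi:=\sum_{j\ge1}u_j$ converges in $\cB$, and
$\|\Ext\phi\|_{\cB}\lesssim\|\phi\|_{p,\nu}$. By Theorem~\ref{Th.direct}, $\Tr$ is
continuous, so $\Tr\Ext\phi=\lim_{N\to\infty}F_N|_E=\phi$ in $L_p(E,\nu)$.
\end{proof}

This also completes the proof of Corollary~\ref{Ca.main}.

\section{Traces of Besov spaces on \texorpdfstring{$K$}{K}-regular trees}\label{S.trees}

\subsection{Preliminaries}
We use the setting of \cite[Section~5]{Ch1}. Now $X$ is the metric graph of a rooted
tree in which each vertex has $K\ge1$ children, and $|x|$ is the graph distance from
$x$ to the root. Given positive $w,\lambda\in L_1^{\rm loc}([0,\infty))$, the measure
$\mu$ has density $w(|x|)$ and the path metric $d$ has density $\lambda(|x|)$ with
respect to graph length. Put
\[
 M(r)=\int_r^\infty w(t)K^{[t]+1}\,dt=\mu(\{|x|\ge r\}),\qquad
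 \rho(r)=\int_r^\infty\lambda(t)\,dt .
\]
We assume that $M(0)$ and $\rho(0)$ are finite and that $\mu$ is doubling. The tree
is \emph{upper $\theta$-regular} if $M(r)\gtrsim\rho(r)^\theta$ for all $r\ge0$, and
\emph{lower $\theta$-regular} if $M(r)\lesssim\rho(r)^\theta$ for all $r\ge0$.

The completion $\overline X=X\cup\partial X$ has one boundary point for each infinite
ray from the root, and $\dist(x,\partial X)=\rho(|x|)$ for $x\in X$. We extend $\mu$
by $\mu(\partial X)=0$, which does not change $\cB$. The extension is doubling. Indeed,
given $\xi\in\overline X$ and $r>0$, any $x\in X$ with $d(x,\xi)<r/2$ satisfies
$B_{r/2}(x)\subset B_r(\xi)$ and $B_{2r}(\xi)\subset B_{3r}(x)$. So the preceding
sections apply to $\overline X$ and $E=\partial X$. In this section, constants may
depend on the tree.

Let $\Gamma_x\subset\overline X$ be the set of points whose geodesic to the root
passes through $x$. The measure $\nu$ on $\partial X$ is determined by
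$\nu(\Gamma_v)=K^{-|v|}$ for vertices $v$. The \emph{metric trace} of $f$ at
$\xi\in\partial X$ is $\lim_{r\to0}A_rf(\xi)$. The \emph{subtree trace} is the limit
of $\fint_{\Gamma_x}f\,d\mu$ as $x\to\xi$ along the ray to $\xi$.

\subsection{Trace theorem}

\begin{proof}[Proof of Theorem~\ref{Th.trees}]
Let $\xi\in\partial X$ and $0<a\le\rho(0)$, and let $x$ be the point on the ray to
$\xi$ with $\rho(|x|)=a$. Then
\begin{equation}\label{eq.tree}
 B_a(\xi)\subset\Gamma_x\subset B_{3a}(\xi),\qquad
 \mu(\Gamma_x)=M(|x|)\,\nu(\Gamma_x).
\end{equation}
The inclusions hold because every path from $\xi$ to the complement of $\Gamma_x$
passes through $x$, while $\Gamma_x$ has diameter at most $2a$. The identity holds
because the subtrees rooted at level $|x|$ are congruent. By doubling, the three
sets in \eqref{eq.tree} have comparable $\mu$-measure, so
\[
 \nu(B_a(\xi))\lesssim\frac{\mu(B_a(\xi))}{M(|x|)},\qquad
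 \nu(B_{3a}(\xi))\gtrsim\frac{\mu(B_{3a}(\xi))}{M(|x|)}.
\]
Thus upper (lower) $\theta$-regularity of the tree implies upper (lower)
codimension-$\theta$ regularity of $\nu$ for radii up to $\rho(0)$. For radii
$\rho(0)<r\le1$, the numbers $r$, $\mu(B_r(\xi))$ and $\nu(B_r(\xi))$ are all
comparable to $1$. Theorem~\ref{Th.direct} now gives (1)$\Rightarrow$(2), and
Theorem~\ref{Th.extension} gives the last assertion.

By \eqref{eq.tree} and doubling,
$\fint_{\Gamma_x}|f-c|\,d\mu\lesssim\fint_{B_{3a}(\xi)}|f-c|\,d\mu$ for every constant
$c$. So at each point where \eqref{eq.trace} holds, the metric and subtree traces
exist and equal $\Tr f$. Hence (2) implies (3) and (4).

Finally, suppose that (1) fails. The function $M/\rho^\theta$ is positive and
continuous, so there are $r_k\to\infty$ with $M(r_k)\le2^{-kp}\rho(r_k)^\theta$ and
$t_k:=\rho(r_k)/3\le1$. Since $\mu(B_{3t_k}(\partial X))=M(r_k)$,
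Lemma~\ref{Lm.cutoff} gives $\|\eta_{\partial X,t_k}\|_{\cB}\lesssim2^{-k}$. Therefore
\[
 f=\sum_{k\ge1}\eta_{\partial X,t_k}\in\cB .
\]
For every $N$, we have $f\ge N$ on a neighborhood of $\partial X$. So both traces of
$f$ equal $+\infty$ at every boundary point, and (3) and (4) fail.
\end{proof}

\end{document}
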